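\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cE}{\mathcal E}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title[K\"ahler--Ricci flow beyond the semistable limit]{Complete asymptotics of the K\"ahler--Ricci flow on $\mathbb Q$-Fano group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group with maximal compact subgroup $K$. On every $\mathbb Q$-Fano $G$-compactification we expand the potential of the $K\times K$-invariant K\"ahler--Ricci flow up to an error that tends to zero uniformly. The leading term is the semistable degeneration found by Li--Li. It is followed by iterated logarithms of time, with coefficients computed from the moment polytope, and then by a soliton potential. The proof also covers horosymmetric varieties. As applications, we find a K-unstable $\mathbb Q$-Fano $SO_4(\mathbb C)$-compactification whose semistable limit is not the limit of the flow, and we show that arbitrarily many iterated logarithms occur.
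\end{abstract}
\maketitle

\section{Introduction}

On a Fano manifold $M$, the normalized K\"ahler--Ricci flow
\begin{equation}\label{KRF}
\partial_t\omega(t)=-{\rm Ric}(\omega(t))+\omega(t),\qquad \omega(0)\in2\pi c_1(M),
\end{equation}
converges to a K\"ahler--Ricci soliton on a $\mathbb Q$-Fano variety \cite{Bam,CW}. Chen--Sun--Wang \cite{CSW} reached this variety by a semistable degeneration followed by a polystable one. The first is the unique special $\mathbb R$-test configuration minimizing the H-invariant \cite{HL,BLXZ}, and its central fibre is called the semistable limit. Both degenerations, as well as the flow \cite{ST,BBEGZ}, also exist when $M$ is only $\mathbb Q$-Fano.

Now let $M$ be a $\mathbb Q$-Fano compactification of a connected reductive group $G=K^{\mathbb C}$. Let $\fa$ be the non-compact part of a Cartan subalgebra, $\fa_+$ the open dominant chamber, $S\subset\Phi_+$ the simple and the positive roots, and $2\rho$ the sum of the positive roots. Let $P_+\subset\fa^*$ be the closed moment polytope of $(M,K_M^{-1})$, and put $\pi(y)=\prod_{\beta\in\Phi_+}y(\beta^\vee)^2$. We regard elements of $\fa$ as linear functions on $P_+$. The function
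\begin{equation}\label{H}
\mathcal H(\Lambda)=\log\int_{P_+}e^{\Lambda(y-2\rho)}\pi\,dy
\end{equation}
has a unique minimizer $\Lambda_0$ on $\overline{\fa_+}$. Let $\nu$ be the probability measure proportional to $e^{\Lambda_0}\pi\,dy$, and let $b$ be its barycenter. Minimality means that
\begin{equation}\label{KKT}
b=2\rho+\sum_{\alpha\in S}c_\alpha\alpha,\qquad c_\alpha\ge0,\qquad c_\alpha\alpha(\Lambda_0)=0.
\end{equation}
Set
\begin{equation}\label{EU}
E_1=\{\alpha\in S\mid c_\alpha>0\},\qquad U_1=\{\alpha\in S\mid c_\alpha=\alpha(\Lambda_0)=0\}.
\end{equation}
Each $\Lambda\in\overline{\fa_+}$ defines an equivariant special $\mathbb R$-test configuration $\mathcal F_\Lambda$. Y.~Li and Z.~Li proved the following.

\begin{theo}[{\cite[Theorems 1.3, 1.4, Proposition 5.5]{LL1}}]\label{old}
The semistable degeneration of $M$ is $\mathcal F_{\Lambda_0}$. If $U_1=\emptyset$, its central fibre is modified K-polystable. For the two smooth K-unstable Fano $SO_4(\mathbb C)$-compactifications, this fibre is the limit of \eqref{KRF}.
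\end{theo}

The first two assertions were extended to spherical varieties in \cite{LL2}, and polystable degenerations of spherical varieties were studied in \cite{LZ}. For smooth $M$, Tian--Zhu \cite{TZ} and Wang--Zhu \cite{WZ} realized the limit of the flow as a degeneration along the Cartan torus. These works describe the limit rather than an expansion of the flow.

Expansions of geometric flows in iterated logarithms were discovered by Haiden--Katzarkov--Kontsevich--Pandit \cite{HKKP}. Ib\'a\~nez N\'u\~nez \cite{IN} defined the expected coefficients in general, under the name iterated balanced filtration. Very recently Lam \cite{Lam} proved such an expansion for \eqref{KRF}, up to bounded Mabuchi distance, on K-semistable Fano manifolds whose polystable degeneration is smooth. That theorem misses the degenerating group compactifications, since a Fano $G$-manifold without a soliton has a singular limit \cite{LTZ,TZ}.

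In this paper we find the whole expansion for every $\mathbb Q$-Fano $G$-compactification, with no assumption on stability or on singularities. Give $\fa$ the inner product
\[
\langle\xi,\eta\rangle=\int_{P_+}\xi(y-b)\,\eta(y-b)\,d\nu,
\]
and define $\alpha^\sharp\in\fa$ by $\langle\alpha^\sharp,\cdot\rangle=\alpha$. Given disjoint sets $E_j,U_j\subset S$, let $\Lambda_j$ be the shortest vector with
\begin{equation}\label{rec}
\alpha(\Lambda_j)=0\quad(\alpha\in E_j),\qquad \alpha(\Lambda_j)\ge1\quad(\alpha\in U_j).
\end{equation}
It has the form $\sum_{\alpha\in E_j\cup U_j}c_{j,\alpha}\alpha^\sharp$. Put
\[
E_{j+1}=E_j\cup\{\alpha\in U_j\mid c_{j,\alpha}>0\},\quad
U_{j+1}=\{\alpha\in U_j\mid c_{j,\alpha}=0,\ \alpha(\Lambda_j)=1\}.
\]
The number $k$ of non-empty sets $U_j$ is finite, and we call it the \emph{depth} of $M$. For $j\geq1$ we have $\Lambda_j\ne0$ exactly when $j\le k$. Finally, put $\ell_0=t$ and $\ell_{j+1}=\log\ell_j$.

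\begin{theo}\label{main}
Let $M$ be a $\mathbb Q$-Fano $G$-compactification. Let $\omega(t)$ solve \eqref{KRF}, where $\omega(0)$ is $K\times K$-invariant and has continuous local potentials. Let $u_t:P_+\to\mathbb R$ be the Legendre transform of its potential. Then there are constants $a(t)$ and a continuous convex function $u_\infty$ such that
\begin{equation}\label{exp}
u_t=a(t)+t\Lambda_0+(\log t+\log\log t)\Lambda_1+\sum_{j=2}^k\ell_j\Lambda_j+u_\infty+o(1)
\end{equation}
uniformly on $P_+$ as $t\to\infty$. The function $u_\infty$ is a weak solution of the reduced K\"ahler--Ricci soliton equation, with vector field $\Lambda_0$, of the central fibre $M_\infty$ of $\mathcal F_{\Lambda_0+\varepsilon\Lambda_1}$, $0<\varepsilon\ll1$.
\end{theo}

The Legendre transform preserves uniform distances, so \eqref{exp} is also a uniform expansion of the K\"ahler potential on $M$.

The recursion \eqref{rec} is the algorithm of \cite[Section 1.4]{IN}, applied to the restrictions of the roots in $U_1$ to $\bigcap_{\alpha\in E_1}\ker\alpha$. That algorithm does not predict the term $(\log\log t)\Lambda_1$, which is present whenever $k\geq1$. The term appears because $2\rho-\alpha$ lies on the Weyl wall of $\alpha$.

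Theorem \ref{main} gives the hypothesis $U_1=\emptyset$ of Theorem \ref{old} an exact meaning for the flow.

\begin{coro}\label{cor}
The semistable limit of $M$ is equivariantly modified K-polystable if and only if ${\rm osc}(u_t-t\Lambda_0)$ is bounded. In that case $u_t-t\Lambda_0$ converges uniformly modulo constants.
\end{coro}

The last assertion of Theorem \ref{old} fails without smoothness, and every term of \eqref{exp} can occur.

\begin{theo}\label{exa}
{\rm(1)} Let $A,B$ be $2\times2$ matrices. The variety
\[
M=\{\det A=z^3,\ \det B=z^5\}\subset\mathbb P(3^4,5^4,2)
\]
is a K-unstable $\mathbb Q$-Fano $SO_4(\mathbb C)$-compactification of depth one. Its semistable limit is not modified K-polystable.

{\rm(2)} For every $k\ge1$ there is a $\mathbb Q$-Fano group compactification of depth $k$.
\end{theo}

Our method needs the invariance of $\omega(0)$, which \cite{Lam} does not assume, and it proves convergence of potentials rather than of metric spaces. The varieties in Theorem \ref{exa} are singular. We do not know a smooth group compactification of positive depth.

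Section 2 reduces the flow to a real equation. Section 3 states Theorem \ref{gen}, a more general form of Theorem \ref{main} that includes horosymmetric varieties. In Section 4 we prove that $u_t$ converges modulo affine functions, and in Section 5 we expand its affine part. Section 6 proves Theorem \ref{exa}.

\section{Preliminaries}

\subsection{Central fibres}\label{s-fibre}
The following facts serve only to interpret our results. Let $\Lambda\in\overline{\fa_+}$ and $S_\Lambda=\{\alpha\in S\mid\alpha(\Lambda)=0\}$. The central fibre of $\mathcal F_\Lambda$ is a $\mathbb Q$-Fano horosymmetric variety with moment polytope $P_+$, and its valuation cone is cut out by $S_\Lambda$ \cite[Section 3.2, Corollary 4.6]{LL1}.

If $S_\Lambda\subset S_{\Lambda_0}$, then $\Lambda_0$ is a vector field on this fibre. The fibre is equivariantly modified K-polystable for $\Lambda_0$ if and only if $b-2\rho$ lies in the relative interior of the cone spanned by $S_\Lambda$; see \cite{D2} and \cite[Theorem 1.3]{LLW}. By \cite[Section 2.3]{TZ}, the soliton equation on its open orbit reduces to
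\begin{equation}\label{sol}
e^{\Lambda_0(\nabla\psi)}\pi(\nabla\psi)\det D^2\psi={\rm const}\cdot e^{2\rho-\psi}\prod_{\beta\in\Phi_+\cap\,{\rm Span}\,S_\Lambda}(1-e^{-\beta})^2
\end{equation}
on the cone $\{\alpha>0,\ \alpha\in S_\Lambda\}$. We call $u$ a \emph{weak solution} if the gradient of its Legendre transform $\psi$ pushes the measure on the right forward to a multiple of $\nu$.

\subsection{The reduced flow}\label{s-red}
We work with the following data:
\begin{itemize}
\item a root system $\Phi\subset\fa^*$, which need not be reduced or span $\fa^*$, with Weyl group $W$ and with $\Phi_+$, $S$, $\fa_+$ as before;
\item $W$-invariant positive integers $m_\beta$, $\beta\in\Phi$, and $\kappa=\frac12\sum_{\beta\in\Phi_+}m_\beta\beta$;
\item a $W$-invariant compact convex polytope $P\subset\fa^*$, with support function $v_P$, whose dominant part $P_+$ has $\kappa$ in its interior;
\item a product $\pi$ of affine functions that are positive on $\Int P_+$.
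\end{itemize}
Put $Q=\prod_{\beta\in\Phi_+}(1-e^{-\beta})^{m_\beta}$ on $\fa_+$, and $Q=0$ elsewhere. This function is log-concave.

\begin{defi}\label{def}
A solution of the reduced flow is a smooth $W$-invariant function $\psi_t(x)$ on $\fa\times[1,\infty)$ such that $D^2\psi_t>0$, the functions $\psi_t-v_P$ and $\dot\psi_t$ are bounded on each $\fa\times[1,T]$, and
\begin{equation}\label{red}
\dot\psi=\log\frac{\pi(\nabla\psi)\det D^2\psi}{e^\kappa Q}+\psi\qquad\text{on }\fa_+.
\end{equation}
\end{defi}

The flow of Theorem \ref{main} gives such a solution, with $m_\beta=2$, $\kappa=2\rho$ and $P=WP_+$. Indeed, $M$ has klt singularities \cite{AB}, and $2\rho\in\Int P_+$ \cite{D2}. By \cite{ST,BBEGZ,GLZ} the flow exists and is unique, hence invariant. Its potential is smooth on $M_{\rm reg}\times(0,\infty)$, and is bounded together with its time derivative on each $M_{\rm reg}\times[1,T]$. Trivialize $K_M^{-1}$ on $G$ by the invariant section, and let $\psi_t(x)$ be the value of the potential at $\exp(x/2)$. Delcroix's formula for the Monge--Amp\`ere operator \cite{D1} turns \eqref{KRF} into \eqref{red}; see \cite[Section 3]{TZ}.

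Invariant flows on $\mathbb Q$-Fano horosymmetric varieties reduce to \eqref{red} in the same way, by the computations on the open orbit in \cite{D3} and \cite[Section 4]{DH}. There $\Phi$ is the restricted root system, the $m_\beta$ are its multiplicities, and $\pi$ is the Duistermaat--Heckman polynomial.

For a solution, $\nabla\psi_t$ is a diffeomorphism from $\fa_+$ onto $\Int P_+$. The Legendre transform $u_t$ is bounded on $P_+$, is smooth in the interior, and satisfies $\dot u_t\circ\nabla\psi_t=-\dot\psi_t$.

\subsection{Convex functions}
For $w\in C^0(P_+)$ put $w^*(x)=\max_{y\in P_+}(x(y)-w(y))$. Then $u_t^*=\psi_t$ on $\fa_+$. We use three standard facts.
\begin{itemize}
\item[(C1)] A finite convex function on a polytope is upper semicontinuous. A bounded convex function on its interior extends continuously to the polytope \cite[Theorems 10.2, 10.3]{Ro}.
\item[(C2)] For $f\in C^0(P_+)$ we have $|(w+f)^*-w^*|\le\sup|f|$. Wherever $w^*$ is differentiable, $\frac d{ds}|_{s=0}(w+sf)^*=-f(\nabla w^*)$.
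\item[(C3)] Let $F_0,F_1,F\ge0$ have finite positive integrals, and suppose $F(\frac{x_0+x_1}2)^2\ge F_0(x_0)F_1(x_1)$ for all $x_0,x_1$. Then $(\int F)^2\ge\int F_0\int F_1$ (Pr\'ekopa--Leindler). If equality holds, $F_1$ is almost everywhere a multiple of a translate of $F_0$ \cite{Du}.
\end{itemize}

\subsection*{Notations}
In Sections 3--5 we fix data and a solution as in Section \ref{s-red}. We define $\Lambda_0$, $\nu$, $b$, $c_\alpha$, $E_1$, $U_1$ and $\langle\cdot,\cdot\rangle$ as in Section 1, with $\kappa$ in place of $2\rho$. We also write:
\begin{itemize}
\item $r=\dim\fa$, $\ \fz=\bigcap_{\alpha\in E_1}\ker\alpha$, and $\fa_\infty=\{\alpha>0,\ \alpha\in E_1\}$;
\item $Q_\infty=\prod_{\beta\in\Phi_+\cap\,{\rm Span}\,E_1}(1-e^{-\beta})^{m_\beta}$ on $\fa_\infty$, and $Q_\infty=0$ elsewhere;
\item $C$ for positive constants independent of $t$.
\end{itemize}

\section{Combinatorial data of the expansion}

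For $\alpha\in S$ let $n_\alpha=\kappa(\alpha^\vee)=m_\alpha+2m_{2\alpha}$, where $m_{2\alpha}=0$ if $2\alpha\notin\Phi$. Put $\gamma_\alpha=\min\{1,n_\alpha/2\}$ and $\hat\alpha=\gamma_\alpha\alpha$. Let $\delta_\alpha=1$ if $n_\alpha=2$ and $\alpha\notin E_1$, and let $\delta_\alpha=0$ otherwise. Put $\delta_{2,\alpha}=\delta_\alpha$, and $\delta_{j,\alpha}=0$ for $j\ne2$.

Let $\Gamma_0=\Lambda_0$. For $j\ge1$, let $\Gamma_j$ be the shortest vector with
\begin{equation}\label{rec2}
\hat\alpha(\Gamma_j)=\delta_{j,\alpha}\quad(\alpha\in E_j),\qquad\hat\alpha(\Gamma_j)\ge1+\delta_{j,\alpha}\quad(\alpha\in U_j).
\end{equation}
It exists because $S$ is linearly independent. Among the solutions of \eqref{rec2} it is characterized by
\begin{equation}\label{mult}
\Gamma_j=\sum_{\alpha\in E_j\cup U_j}c_{j,\alpha}\hat\alpha^\sharp,
\end{equation}
where, for $\alpha\in U_j$, the coefficient $c_{j,\alpha}$ is non-negative and vanishes if the inequality in \eqref{rec2} is strict. Define
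\begin{align*}
E_{j+1}&=E_j\cup\{\alpha\in U_j\mid c_{j,\alpha}>0\},\\
U_{j+1}&=\{\alpha\in U_j\mid c_{j,\alpha}=0,\ \hat\alpha(\Gamma_j)=1+\delta_{j,\alpha}\}.
\end{align*}
For $j\ge3$ we have $|\Gamma_j|^2=\sum_{\alpha\in U_j}c_{j,\alpha}$. So $U_j$ shrinks strictly until it is empty, and from then on $\Gamma_j=0$. Hence
\[
\Xi(t)=\sum_{j\ge0}\ell_j\Gamma_j
\]
is a finite sum, defined for large $t$. Note that $\Xi(t)\in\fz$.

\begin{theo}\label{gen}
For every solution of the reduced flow there are constants $a(t)$ such that $u_t-a(t)-\Xi(t)$ converges uniformly on $P_+$ to a convex function $u_\infty$. The map $\nabla u_\infty^*$ pushes $e^{\kappa-u_\infty^*}Q_\infty\,dx$ forward to a multiple of $\nu$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}, assuming Theorem \ref{gen}]
Here $n_\alpha=2$ and $\hat\alpha=\alpha$ for all $\alpha$, so $\Gamma_1=\Lambda_1$. The vector $\Lambda_1$ lies in the span of $\{\alpha^\sharp\mid\alpha\in E_2\}$, and $\alpha(\Lambda_1)=\delta_\alpha$ on $E_2\cup U_2$. Thus $\Lambda_1+\Lambda_2$ satisfies \eqref{rec2} and \eqref{mult} for $j=2$, and has the same coefficients on $U_2$ as $\Lambda_2$. So $\Gamma_2=\Lambda_1+\Lambda_2$, the two recursions give the same sets, and $\Gamma_j=\Lambda_j$ for $j\ge3$. This proves \eqref{exp}.

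For small $\varepsilon>0$, the vector $\Lambda=\Lambda_0+\varepsilon\Lambda_1$ is dominant and $S_\Lambda=E_1$. So $u_\infty$ is a weak solution of \eqref{sol}. Finally, $S_{\Lambda_0}=E_1\cup U_1$. By Section \ref{s-fibre}, the semistable limit is polystable exactly when $U_1=\emptyset$, that is, when $\Lambda_1=0$. The corollary now follows from \eqref{exp}.
\end{proof}

\section{The Ding functional and the limit potential}

\subsection{Monotonicity}
Let $\mu_t$ be the image under $\nabla\psi_t$ of the probability measure proportional to $e^{\kappa-\psi_t}Q\,dx$. By \eqref{red}, $\mu_t$ is proportional to $e^{\dot u_t}\pi\,dy$. After adding a $C^1$ function of $t$ to $\psi_t$, we may assume
\begin{equation}\label{udot}
\dot u_t=\Lambda_0+g_t,\qquad\mu_t=e^{g_t}\nu.
\end{equation}
The bounds in Definition \ref{def} justify all differentiations under the integral sign below.

On $\fa_+$, the function $Q$ is a polynomial in the variables $p_\alpha=e^{-\alpha}$, $\alpha\in S$. The polynomial $Q_\alpha=-\partial Q/\partial p_\alpha$ is positive on $[0,1)^S$. We view it as a function on $\fa$ that vanishes outside $\fa_+$. Let $b_t$ be the barycenter of $\mu_t$. As in \cite{D1}, the identity $\int\nabla(e^{\kappa-\psi_t}Q)\,dx=0$ gives
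\begin{equation}\label{bt}
b_t=\kappa+\sum_{\alpha\in S}\epsilon_\alpha(t)\alpha,\qquad
\epsilon_\alpha(t)=\frac{\int e^{\kappa-\alpha-\psi_t}Q_\alpha\,dx}{\int e^{\kappa-\psi_t}Q\,dx}>0.
\end{equation}

For $w\in C^0(P_+)$, define a Ding functional weighted by the semistable degeneration:
\[
D(w)=\int_{P_+}w\,d\nu-\log\int_\fa e^{\kappa-w^*}Q\,dx.
\]
It does not change when a constant is added to $w$, and it is convex by (C3). With (C2), this gives
\begin{equation}\label{conv}
D(w)\ge D(u_t)+\int(w-u_t)\,d(\nu-\mu_t).
\end{equation}
Put $\cE(t)=\int g_t(e^{g_t}-1)\,d\nu\ge0$. Decompose
\[
u_t=a(t)+\xi_t+w_t,\qquad a(t)\in\mathbb R,\quad\xi_t\in\fa,
\]
where $w_t$ is orthogonal in $L^2(\nu)$ to the affine functions.

\begin{lem}\label{l-energy}
The function $D(u_t)$ is non-increasing and bounded, and $\int_1^\infty\cE\,dt<\infty$. Moreover, $w_t\ge-C$ on $P_+$, and the $w_t$ are uniformly bounded on each compact subset of $\Int P_+$.
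\end{lem}

\begin{proof}
By \eqref{udot}, \eqref{bt} and \eqref{KKT},
\[
\frac d{dt}D(u_t)=\int\dot u_t\,d(\nu-\mu_t)=-\cE-\sum_\alpha\epsilon_\alpha\alpha(\Lambda_0)\le-\cE.
\]
For the lower bound we use the toric coercivity argument (cf.\ \cite{BB}). Let $\tilde u\ge0$ be $u_t$ minus its tangent affine function at $b$, and let $N=\int\tilde u\,d\nu$. By \eqref{KKT} we have $e^\kappa Q\le e^b$. The expression $\int w\,d\nu-\log\int_\fa e^{b-w^*}$ does not change when an affine function is added to $w$. Hence
\[
D(u_t)\ge N-\log\int_\fa e^{b-\tilde u^*}dx.
\]
By the sub-mean value inequality, $\tilde u\le C_\Omega N$ on each compact $\Omega\subset\Int P_+$. Since $\tilde u(b)=0$, convexity gives $\tilde u\le1$ on a ball of radius $1/(C(1+N))$ about $b$. So $\tilde u^*(x)-b(x)\ge|x|/(C(1+N))-1$, and
\[
D(u_t)\ge N-r\log(1+N)-C.
\]
Thus $D(u_t)$ and $N$ are bounded, and $\cE$ is integrable. The projection $\tilde u-w_t$ of $\tilde u$ to the affine functions is bounded by $CN$. This gives the bounds on $w_t$.
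\end{proof}

Consequently, for each fixed $y\in\Int P_+$,
\begin{equation}\label{growth}
w_t^*(z)\ge y(z)+|z|/C-C\qquad(z\in\fa).
\end{equation}

\subsection{The affine part}
On $\fa_+$ we have $\psi_t(x)=w_t^*(x-\xi_t)-a(t)$. Put $Z_t=\int e^{\kappa(z)-w_t^*(z)}Q(z+\xi_t)\,dz$. Then
\begin{align}
D(u_t)&=\sum_\alpha c_\alpha\alpha(\xi_t)-\log Z_t,\label{DZ}\\
Z_t\epsilon_\alpha&=e^{-\alpha(\xi_t)}\int e^{(\kappa-\alpha)(z)-w_t^*(z)}Q_\alpha(z+\xi_t)\,dz.\label{eZ}
\end{align}
In the next lemma we replace $g_t$ by $e^{g_t}-1$ at an integrable cost. For K-semistable manifolds, this idea appears in \cite{Lam}.

\begin{lem}\label{l-aff}
We have $C^{-1}\le Z_t\le C$. Also $\alpha(\xi_t)\ge-C$ for $\alpha\in S$, and $\alpha(\xi_t)\le C$ for $\alpha\in E_1$. Furthermore,
\begin{align}
\dot\xi_t&=\Lambda_0+\sum_{\alpha\in S}(\epsilon_\alpha-c_\alpha)\alpha^\sharp+O(\cE),\label{ode}\\
\dot w_t&\le\log\det D^2w_t-|\nabla w_t|/C-\log\pi+C+C_0\cE\quad\text{on }\Int P_+,\label{sub}
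\end{align}
where $C_0$ is a constant.
\end{lem}

\begin{proof}
By \eqref{growth}, $Z_t\le C$. Since $b-\kappa\ge0$ on $\fa_+$, equation \eqref{DZ} gives
\[
e^{-D(u_t)}\le\int_{\fa_+-\xi_t}e^{b-w_t^*}dz.
\]
The left side is bounded away from zero. By \eqref{growth} with $y=b$, the distance from $\xi_t$ to $\fa_+$ is therefore bounded, so $\alpha(\xi_t)\ge-C$. The other two bounds now follow from \eqref{DZ}.

We have $0\le e^g-1-g\le g(e^g-1)$ for all real $g$. Hence $\int g_t\,d\nu=O(\cE)$, and for $\eta\in\fa$,
\[
\langle\dot\xi_t-\Lambda_0,\eta\rangle=\int g_t\,\eta(y-b)\,d\nu=\eta(b_t-b)+O(|\eta|\cE).
\]
This is \eqref{ode}. Since $b_t\in P_+$, it also shows that the affine function $g_t-\dot w_t$ is bounded by $C+C_0\cE$. Finally, the Lebesgue density of $e^{g_t}\nu$ is
\[
Z_t^{-1}e^{\kappa(z)-w_t^*(z)}Q(z+\xi_t)\det D^2w_t,\qquad z=\nabla w_t.
\]
So \eqref{sub} follows from \eqref{growth} and $Q\le1$.
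\end{proof}

\subsection{An estimate up to the boundary}

\begin{lem}\label{l-bar}
For every polynomial $f$ and every $\theta\in(0,1)$ there is a compact set $\Omega\subset\Int P_+$ such that
\[
\limsup_{t\to\infty}\,\sup_{P_+}(w_t-f)\le\limsup_{t\to\infty}\,\sup_\Omega(w_t-f)+\theta.
\]
In particular, $|w_t|\le C$ on $P_+$.
\end{lem}

\begin{proof}
Write $P_+=\{l_1\ge0,\dots,l_N\ge0\}$, with non-constant affine functions satisfying $l_i\le1$ on $P_+$. For $\sigma\in(0,1]$ put
\[
B_\sigma=\sum_i\Big(\frac\theta N(1-\sqrt{l_i})-\sigma\log l_i\Big)\ge0.
\]
Let $d$ be the distance to $\partial P_+$. With constants independent of $\sigma$, we have $|D^2(f+B_\sigma)|\le Cd^{-2}$, $\pi\ge d^{\deg\pi}/C$, and
\[
\nabla B_\sigma(y)\cdot(y-\kappa)=\sum_i\Big(\frac\theta{2N\sqrt{l_i(y)}}+\frac\sigma{l_i(y)}\Big)(l_i(\kappa)-l_i(y))\ge\frac{d^{-1/2}}C-C.
\]
At an interior maximum point of $w_t-f-B_\sigma$ we have $\nabla w_t=\nabla(f+B_\sigma)$ and $0<D^2w_t\le D^2(f+B_\sigma)$. There \eqref{sub} gives
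\[
\dot w_t\le C|\log d|-d^{-1/2}/C+C+C_0\cE.
\]
Choose $\Omega$, independent of $\sigma$ and $t$, so that the right side is at most $-2+C_0\cE$ outside $\Omega$.

Fix $T$. The number $A=\sup_{t\ge T}\sup_\Omega(w_t-f)$ is finite by Lemma \ref{l-energy}. Choose $R>0$ with $A+R\ge\sup_{P_+}(w_T-f)$, and put
\[
\Theta=w_t-f-B_\sigma-A-Re^{-(t-T)/R}-C_0\int_T^t\cE.
\]
On a finite interval $[T,T']$ the function $w_t$ is bounded, so $\Theta\to-\infty$ uniformly at $\partial P_+$. A positive maximum of $\Theta$ would occur at a point with $t>T$ and $y\notin\Omega$. At that point $0\le\dot\Theta\le-2+1$, which is impossible. Thus $\Theta\le0$. Let $\sigma\to0$, then $t\to\infty$, and then $T\to\infty$. For the last assertion, take $f=0$.
\end{proof}

\subsection{Convergence modulo affine functions}
Define $D_\infty$ like $D$, with $Q_\infty$ in place of $Q$. Both $Q_\infty$ and $b-\kappa$ are invariant under translation by $\fz$. So $D_\infty$ does not change when a constant or an element of $\fz$ is added to its argument. Similarly,
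\begin{equation}\label{shift}
D(w+\zeta)=\int w\,d\nu-\log\int e^{\kappa(z)-w^*(z)}Q(z+\zeta)\,dz\ \ge\ D_\infty(w)\qquad(\zeta\in\fz).
\end{equation}
Let $\zeta_t$ be the orthogonal projection of $\xi_t$ to $\fz$, and let $v_t=w_t+\xi_t-\zeta_t$. By Lemmas \ref{l-aff} and \ref{l-bar}, the $v_t$ are uniformly bounded, and $\alpha(\zeta_t)\ge-C$ for $\alpha\in S$.

\begin{prop}\label{p-conv}
The functions $v_t$ converge uniformly to a minimizer $v_\infty$ of $D_\infty$ on $C^0(P_+)$. In particular, $w_t$ converges uniformly to some $w_\infty$, and $\alpha(\xi_t)$ converges for $\alpha\in E_1$. For $\alpha\in S\setminus E_1$ we have $\alpha(\xi_t)\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: $v_t$ is minimizing.} Choose $t_i\to\infty$ with $\cE(t_i)\to0$. Since $\cE\ge\int g_t\,d\mu_t$, Pinsker's inequality shows that $\mu_{t_i}\to\nu$ in total variation. Fix $f\in C^0(P_+)$ and $\zeta\in\fz$. By \eqref{conv},
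\[
D(u_{t_i})\le D(f+\zeta+\zeta_{t_i})-\int(f+\zeta-v_{t_i})\,d(\nu-\mu_{t_i}),
\]
and the integral tends to zero. Now let $\alpha(\zeta)\to\infty$ for all $\alpha\notin E_1$. The function $Q$ is non-decreasing in each simple root, and $\alpha(\zeta_t)\ge-C$. So \eqref{shift} shows that $D(f+\zeta+\zeta_t)\to D_\infty(f)$, uniformly in $t$. Hence $\lim D(u_t)\le\inf D_\infty$. Since $D_\infty(v_t)\le D(u_t)$, both tend to $\inf D_\infty$. In particular
\[
\int e^{\kappa-v_t^*}Q(\cdot+\zeta_t)\Big/\int e^{\kappa-v_t^*}Q_\infty\longrightarrow1.
\]
For $\alpha\notin E_1$ we have $Q\le(1-e^{-\alpha})_+Q_\infty$. As $v_t$ is bounded, this forces $\alpha(\zeta_t)\to\infty$.

\emph{Step 2: limits are minimizers.} Every sequence of times tending to infinity has a subsequence along which $v_t$ converges locally uniformly in $\Int P_+$. By (C1), the limit $v$ extends continuously to $P_+$. For $0<s<1$, convexity gives
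\[
sv_t(y)\ge v_t(sy+(1-s)\kappa)-(1-s)v_t(\kappa).
\]
Letting $t\to\infty$ and then $s\to1$, we get
\begin{equation}\label{lower}
\liminf\,\inf_{P_+}(v_t-v)\ge0.
\end{equation}
It follows that $v_t^*\to v^*$ pointwise. By dominated convergence, $v$ minimizes $D_\infty$.

\emph{Step 3: uniqueness} (cf.\ \cite{BB,CK}). Let $v$ be a minimizer, and put $\hat v(y)=\sup_{x\in\fa_\infty}(x(y)-v^*(x))$. This function is continuous by (C1). We have $\hat v\le v$, and $\hat v^*=v^*$ on $\fa_\infty$. Minimality forces $\hat v=v$.

Let $v'$ be another minimizer. Apply (C3) to the functions $e^{\kappa-w^*}Q_\infty$ with $w=v$, $v'$ and $(v+v')/2$. Equality holds by minimality. So the second function is a multiple of the translate of the first by some $\zeta$. Comparing supports gives $\zeta\in\fz$. Thus $v'^*=v^*(\cdot-\zeta)+{\rm const}$ on $\fa_\infty$, and so $v'=v+\zeta+{\rm const}$.

All limits in Step 2 are orthogonal to $\mathbb R+\fz$ in $L^2(\nu)$. Hence they are one and the same function $v_\infty$.

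\emph{Step 4: uniform convergence.} We now know that $v_t\to v_\infty$ boundedly and locally uniformly. So the affine part of $v_t$ converges, and $w_t\to w_\infty$ locally uniformly. The uniform lower bound is \eqref{lower}. The uniform upper bound follows from Lemma \ref{l-bar}, applied to polynomials that approximate $w_\infty$ on $P_+$.
\end{proof}

\section{Asymptotics of the affine part}

\subsection{The contribution of a Weyl wall}
Put $f_\alpha(s)=s^{\delta_\alpha}e^{-s}$.

\begin{prop}\label{p-wall}
For each $\alpha\in S\setminus E_1$ there is a constant $C_\alpha>0$ such that
\[
\epsilon_\alpha(t)=(C_\alpha+o(1))\,f_\alpha(\hat\alpha(\xi_t)).
\]
\end{prop}

\begin{proof}
By Proposition \ref{p-conv}, $Z_t$ has a positive limit and $R=\alpha(\xi_t)\to\infty$. We evaluate \eqref{eZ}.

The point $y_\alpha=\kappa-\frac{n_\alpha}2\alpha$ is the midpoint of $\kappa$ and its reflection in the wall of $\alpha$. So it is interior to $P$. It lies on that wall, while $y_\alpha(\beta^\vee)\ge\kappa(\beta^\vee)>0$ for the other simple roots $\beta$. Thus, near $y_\alpha$, the polytope $P_+$ coincides with the half-space $\{y(\alpha^\vee)\ge0\}$.

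\emph{Case 1: $n_\alpha\ge3$.} Then $\kappa-\alpha\in\Int P_+$. The bounded functions $Q_\alpha(\cdot+\xi_t)$ converge almost everywhere, and the limit is positive on a translate of $\fa_\infty$. By \eqref{growth} and dominated convergence, the integral in \eqref{eZ} has a positive limit.

\emph{Case 2: $n_\alpha\le2$.} Write $z=z'-\frac s2\alpha^\vee$ with $z'\in\ker\alpha$, and normalize $dz'$ so that $dz=dz'ds$. Then
\begin{equation}\label{I}
Z_t\epsilon_\alpha=e^{-R}\int_{-\infty}^Re^{(1-n_\alpha/2)s}I_t(s)\,ds,\quad
I_t(s)=\int_{\ker\alpha}e^{y_\alpha(z')-w_t^*(z)}Q_\alpha(z+\xi_t)\,dz'.
\end{equation}
Since $w_t\le C$ on a half-ball about $y_\alpha$,
\[
w_t^*(z)-y_\alpha(z')\ge(|z'|+\max\{-s,0\})/C-C.
\]
Hence $I_t\le C$, and the range $s<0$ contributes $O(1)$ to the first integral in \eqref{I}.

Let $t\to\infty$, $s\to\infty$ and $R-s\to\sigma\in(0,\infty]$. Because $w_t\to w_\infty$ uniformly on the closed polytope,
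\[
w_t^*(z)\to\max\{y(z')-w_\infty(y)\mid y\in P_+,\ y(\alpha^\vee)=0\}.
\]
At the point $z+\xi_t$ we have $p_\alpha\to e^{-\sigma}$. For a simple root $\beta\ne\alpha$,
\[
p_\beta=\exp\big(-\beta(z')-\beta(\xi_t)+\tfrac s2\beta(\alpha^\vee)\big).
\]
This tends to zero unless $\beta\in E_1$ and $\beta(\alpha^\vee)=0$, in which case it tends to a positive multiple of $e^{-\beta(z')}$. As $S$ is linearly independent, all these limits are less than $1$ on a non-empty open subset of $\ker\alpha$. By dominated convergence, $I_t(s)$ tends to a number $I(\sigma)>0$ that depends only on $\sigma$.

A second use of dominated convergence now gives
\[
Z_t\epsilon_\alpha\sim I(\infty)\,Re^{-R}\ \ (n_\alpha=2),\qquad
Z_t\epsilon_\alpha\sim e^{-R/2}\int_0^\infty e^{-\sigma/2}I(\sigma)\,d\sigma\ \ (n_\alpha=1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{gen}}
Put $\eta=\xi_t-\Xi(t)$. The main task is to show that $\eta$ converges. Let $\Pi_j$ be the orthogonal projection onto $\bigcap_{\alpha\in E_j}\ker\alpha$. It kills $\alpha^\sharp$ for $\alpha\in E_j$. By \eqref{mult}, it also kills $\Gamma_i$ for $1\le i<j$. We prove the following by induction on $j$.
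\begin{itemize}
\item[$(A_j)$] For $\alpha\in E_j$, the function $\alpha(\eta)$ converges. For $\alpha\notin E_j\cup U_j$, the function $\epsilon_\alpha$ is integrable.
\end{itemize}

\emph{Step 1: the case $j=1$.} The first part follows from Proposition \ref{p-conv}, because $\Xi\in\fz$. For $\alpha\notin E_1$ we have $\epsilon_\alpha\to0$. So \eqref{ode} gives $\Pi_1\dot\xi_t=\Lambda_0+o(1)+O(\cE)$, and hence $\xi_t/t\to\Lambda_0$. If $\alpha\notin E_1\cup U_1$, then $\alpha(\Lambda_0)>0$, and $\epsilon_\alpha$ decays exponentially by Proposition \ref{p-wall}.

\emph{Step 2: change of time.} Assume $(A_j)$. Use $\tau=\ell_j$ as time, and denote $d/d\tau$ by a prime. Put
\[
\bar\eta=\Pi_j\eta,\qquad V_\alpha=\Pi_j\hat\alpha^\sharp,\qquad F_\alpha=\epsilon_\alpha/(\gamma_\alpha\dot\ell_j).
\]
Then $\eta-\bar\eta$ converges, and the vectors $V_\alpha$, $\alpha\in U_j$, are linearly independent. Since $\ell_i'\to0$ for $i>j$, equations \eqref{ode} and \eqref{mult} give
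\begin{equation}\label{ode2}
\bar\eta'=\sum_{\alpha\in U_j}(F_\alpha-c_{j,\alpha})V_\alpha+o(1)+O(\cE_1),
\end{equation}
where $\cE_1\ge0$ is integrable in $\tau$. For $\alpha\in U_j$ write
\[
\hat\alpha(\Xi)=\ell_1+\dots+\ell_j+\delta_\alpha\ell_2+\varrho_\alpha.
\]
By \eqref{rec2}, exactly one of the following holds:
\begin{itemize}
\item[(i)] $\alpha\in E_{j+1}$, $c_{j,\alpha}>0$ and $\varrho_\alpha=0$;
\item[(ii)] $\alpha\in U_{j+1}$, $c_{j,\alpha}=0$, $\varrho_\alpha\to\infty$ and $\varrho_\alpha'\to0$;
\item[(iii)] $\alpha\notin E_{j+1}\cup U_{j+1}$, $c_{j,\alpha}=0$, and $\varrho_\alpha/\tau$ has a positive limit.
\end{itemize}
Note that $\dot\ell_j=e^{-\ell_1-\dots-\ell_j}$ and $\hat\alpha(\Xi)/\ell_1\to\hat\alpha(\Gamma_1)\ge1$. So Proposition \ref{p-wall} gives, with some $\tilde C_\alpha>0$,
\begin{equation}\label{F}
F_\alpha=(\tilde C_\alpha+o(1))\,e^{-\varrho_\alpha}\,\frac{f_\alpha(\hat\alpha(\Xi)+\hat\alpha(\eta))}{f_\alpha(\hat\alpha(\Xi))}.
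\end{equation}

\emph{Step 3: $\eta=o(\tau)$.} We claim that $\hat\alpha(\bar\eta)(F_\alpha-c_{j,\alpha})\le C$ for large $\tau$. The quotient in \eqref{F} is at most $(1+|\hat\alpha(\eta)|)e^{-\hat\alpha(\eta)}$. This proves the claim when $\hat\alpha(\bar\eta)\ge0$. When $\hat\alpha(\bar\eta)<0$, only case (i) needs an argument. The function $f_\alpha$ decreases on $[1,\infty)$, and $\hat\alpha(\xi_t)\to\infty$. So, for fixed $N$ and large $\tau$, the quotient is at least $e^N/2$ whenever $\hat\alpha(\eta)\le-N$. Hence $F_\alpha\ge c_{j,\alpha}$ whenever $\hat\alpha(\bar\eta)\le-C$, and the claim follows.

By \eqref{ode2}, the function $h=(1+|\bar\eta|^2)^{1/2}$ now satisfies $h'\le C/h+o(1)+C\cE_1$. Therefore $h=o(\tau)$, and in particular $\eta=o(\ell_1)$. Equation \eqref{F} becomes
\[
F_\alpha=(1+o(1))X_\alpha,\qquad X_\alpha=\bar C_\alpha e^{-\hat\alpha(\bar\eta)-\varrho_\alpha},
\]
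with constants $\bar C_\alpha>0$. In case (iii), $F_\alpha$ decays exponentially in $\tau$, so $\epsilon_\alpha$ is integrable in $t$. This is the second part of $(A_{j+1})$. We absorb these terms into $\cE_1$.

\emph{Step 4: convergence at level $j$.} Let $\alpha$ range over cases (i) and (ii). Put $Y=(X_\alpha-c_{j,\alpha})_\alpha$ and
\[
L=\sum_{\rm(i)}\Big(X_\alpha-c_{j,\alpha}-c_{j,\alpha}\log\frac{X_\alpha}{c_{j,\alpha}}\Big)+\sum_{\rm(ii)}X_\alpha\ \ge\ 0.
\]
Then $|Y|\le C(1+L)$, and $L\to0$ as $Y\to0$. We have
\[
L'=-\sum Y_\alpha\big(\langle V_\alpha,\bar\eta'\rangle+\varrho_\alpha'\big),\qquad
\bar\eta'=\sum Y_\alpha V_\alpha+o(1)(1+|Y|)+O(\cE_1).
\]
Since the $V_\alpha$ are linearly independent, for large $\tau$ we get
\[
L'\le-|Y|^2/C+o(1)+C\cE_1(1+L).
\]
Put $\tilde L=(1+L)\exp(C\int_\tau^\infty\cE_1)$, and fix $\theta>0$. If $\tau$ is large and $\tilde L\ge1+2\theta$, then $L\ge\theta$. So $|Y|$ is bounded away from zero, and $\tilde L'$ is at most a negative constant. It follows that $L\to0$. In case (i) this gives $X_\alpha\to c_{j,\alpha}>0$, so $\alpha(\eta)$ converges. This proves $(A_{j+1})$.

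\emph{Step 5: conclusion.} Take $j\ge3$ with $U_j=\emptyset$. By $(A_j)$ and \eqref{ode}, $\Pi_j\dot\eta$ is integrable and $\eta-\Pi_j\eta$ converges. So $\eta$ converges. By Proposition \ref{p-conv},
\[
u_t-a(t)-\Xi(t)=w_t+\eta
\]
converges uniformly. The limit $u_\infty$ lies in $v_\infty+\fz$, so it minimizes $D_\infty$. Differentiating $D_\infty(u_\infty+sf)$ at $s=0$ by (C2), we obtain
\[
\int f\,d\nu=\int f(\nabla u_\infty^*)\,e^{\kappa-u_\infty^*}Q_\infty\,dx\Big/\int e^{\kappa-u_\infty^*}Q_\infty\,dx
\]
for all $f\in C^0(P_+)$. This proves Theorem \ref{gen}.\qed

\section{Application to $SO_4(\mathbb C)$-compactifications and further examples}

\subsection{A construction}
Take monomials $z^{a_1},\dots,z^{a_s}$ of odd degrees $d_i$ in variables $z_1,\dots,z_l$, with repetitions allowed. Let $\hat M$ be defined by the equations $\det A_i=z^{a_i}$, where the $A_i$ are $2\times2$ matrices. It is flat over $\mathbb C^l$ with normal irreducible fibres, so it is a normal irreducible complete intersection. Its open subset $\hat G=\{\prod z_h\ne0\}$ is a connected reductive group.

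Give $A_i$ weight $d_i$ and $z_h$ weight $2$. In both examples below, this $\mathbb C^*$-action is free in codimension one. So the projective quotient $M$ has $K_M^{-1}=\mathcal O(2\sum d_i+2l)$ by adjunction. It is a $\mathbb Q$-Fano compactification of $G=\hat G/\mathbb C^*$.

The highest weight vectors in $\mathbb C[\hat M]$ are the monomials $\prod(A_i)_{11}^{y_i}\prod z_h^{q_h}$. Hence
\[
P_+=\Big\{(y,q)\ge0\ \Big|\ \sum d_iy_i+2\sum q_h=2\sum d_i+2l\Big\},\qquad \pi=\prod y_i^2,
\]
and $y_i$ is the coroot $\alpha_i^\vee$. The invariant anticanonical section is $\prod\det A_i\prod z_h$. So the origin of $\fa^*$ is the point $(0,\mathbf 1+\sum a_i)$, where $\mathbf 1=(1,\dots,1)$. The root $\alpha_i$ is the weight of $(A_i)_{11}^2/\det A_i$. It raises $y_i$ by $2$ and lowers $q$ by $a_i$. Thus $2\rho$ is the point with all $y_i=2$ and all $q_h=1$.

\subsection{Proof of Theorem \ref{exa} (1)}
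Here $G=(SL_2\times SL_2)/\{\pm(1,1)\}=SO_4(\mathbb C)$. Eliminating $q$ gives
\[
P_+=\{y_1,y_2\ge0,\ 3y_1+5y_2\le18\},\qquad2\rho=(2,2).
\]
For the measure $e^{cy_2}y_1^2y_2^2\,dy$, the mean of $y_2$ equals $54/35<2$ at $c=0$. It increases to $18/5$ as $c\to\infty$. Choose $c>0$ so that it equals $2$.

The conditional mean of $y_1$ given $y_2$ is $(18-5y_2)/4$. So the mean of $y_1$ is also $2$, and the barycenter is $2\rho$. By \eqref{KKT},
\[
\Lambda_0=c\,\alpha_2^\vee\ne0,\qquad E_1=\emptyset,\qquad U_1=\{\alpha_1\}.
\]
Thus $M$ is K-unstable and has depth one. By Section \ref{s-fibre}, its semistable limit is not modified K-polystable. The same conditional mean shows that the variance of $\frac12y_1+c'y_2$ is least at $c'=\frac58$. Therefore
\[
u_t=a(t)+ct\,y_2+\tfrac18(\log t+\log\log t)(4y_1+5y_2)+u_\infty+o(1).
\]
This proves (1).\qed

\subsection{Proof of Theorem \ref{exa} (2)}
Suppose that all $d_i=3$ and $l\ge2$. Under the normalized measure $\pi\,dy$, the vector $(\frac32y,q)/(3s+l)$ has the Dirichlet distribution with parameters $(3,\dots,3,1,\dots,1)$. The barycenter is therefore $2\rho$. So $\Lambda_0=0$, $E_1=\emptyset$ and $U_1=S$.

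Up to a constant, any $\Lambda\in\fa$ can be written as $\frac12f\cdot y-\lambda\cdot q$. By the Dirichlet variance formula, $|\Lambda|^2$ is a fixed multiple of the minimum of $|f|^2+3|\lambda|^2$ over all such expressions. Rescaling the inner product does not affect \eqref{rec}, so we take this multiple to be $1$. Then $\Lambda=\sum f_i\alpha_i^\sharp$ satisfies
\begin{equation}\label{gram}
\alpha_i(\Lambda)=f_i+a_i\cdot\lambda,\qquad\text{where }3\lambda=\sum_if_ia_i.
\end{equation}

Take a rooted tree with all leaves in generation $N=2k-1$. The initial vertex $o$ has $12$ children, and every other vertex that is not a leaf has $3$. Write $v'$ for the parent of $v$. Divide the leaves into blocks of four, and let $[v]$ be the block of $v$. In independent variables $z_v,x_v,\tilde x_v,p_v,\tilde p_{[v]}$, take these cubic monomials:
\begin{itemize}
\item[(a)] five copies of $z_o^3$;
\item[(b)] for each $v\ne o$, four copies of $z_v^2z_{v'}$ and three copies of $z_vx_v\tilde x_v$;
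\item[(c)] for each leaf $v$, one copy of $z_vp_v\tilde p_{[v]}$;
\item[(d)] for each $v$ of odd generation at least $3$, one copy of $z_v^2z_{v''}$.
\end{itemize}

Consider vectors $f$ that depend only on the shape and the generation of the monomial. The Gram matrix in \eqref{gram} preserves this space. Let $\lambda_n$ be the value of $\lambda$ on the $z_v$ of generation $n$, and put $\sigma_n=\lambda_{n-1}+\lambda_n$. Let $h_n$ be the value of $f$ on the monomials (d) of generation $n$, with $h_n=0$ if there are none.

Impose $\alpha_i(\Lambda)=\iota$ for all monomials (a)--(c), where $\iota\in\{0,1\}$. By \eqref{gram}, the coefficient $f_i$ then equals
\[
\iota-3\lambda_0,\qquad\iota-2\lambda_n-\lambda_{n-1},\qquad\tfrac13(\iota-\lambda_n),\qquad\tfrac38(\iota-\lambda_N)
\]
for the four shapes in (a)--(c), in order. The $z_v$-components of $3\lambda=\sum f_ia_i$ become
\begin{equation}\label{tree}
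\begin{gathered}
32\sigma_1=21\iota,\qquad 8\sigma_n+24\sigma_{n+1}=21\iota+2h_n+9h_{n+2}\quad(1\le n<N),\\
8\sigma_N+\tfrac{99}8\lambda_N=\tfrac{75}8\iota+2h_N.
\end{gathered}
\end{equation}

For $\iota=1$, one solution has all $h_n=0$, with $\lambda_n=\frac13$ for odd $n$ and $\lambda_n=\frac{31}{96}$ for even $n$. Its coefficients on (a)--(c) are positive, and $\alpha_i(\Lambda)=1$ on (d). So this solution is $\Lambda_1$. The set $E_2$ consists of (a)--(c), and $U_2$ consists of (d).

Suppose inductively that $j\ge2$, that $U_j$ consists of the monomials (d) of generation at most an odd number $n\ge3$, and that $E_j=S\setminus U_j$. Let $U\subset U_j$ be those of generation $n$. There is a unique $\Lambda$ in the span of $\{\alpha^\sharp\mid\alpha\in E_j\cup U\}$ with $\alpha(\Lambda)=0$ on $E_j$ and $\alpha(\Lambda)=1$ on $U$. It has the symmetric form above, because the corresponding block of the Gram matrix is invertible and preserves that space.

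So \eqref{tree} holds with $\iota=0$ and $h_m=0$ for $m<n$. Also $h_n>0$, since $|\Lambda|^2=|U|h_n$. Solving \eqref{tree} from the first equation onwards gives
\[
\sigma_1=\dots=\sigma_{n-2}=0,\qquad\sigma_{n-1}=\tfrac38h_n,\qquad\sigma_n=-\tfrac18h_n.
\]
Hence $\lambda_{n-2}-\lambda_n=h_n/2$, and the condition on $U$ reads
\[
1=h_n+2\lambda_n+\lambda_{n-2}=3\lambda_{n-2}.
\]
Thus $\lambda_m=\frac13$ for all odd $m\le n-2$, so $\alpha(\Lambda)=1$ on all of $U_j$. Therefore $\Lambda=\Lambda_j$, $E_{j+1}=E_j\cup U$ and $U_{j+1}=U_j\setminus U$.

There are $k-1$ generations in (d), and each step $j\geq2$ removes exactly one. So $M$ has depth $k$.\qed

\end{document}
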